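\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{context}[theorem]{Context}

\newcommand{\Klf}{\mathbf K^{\rm lf}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Complete countable locally finite groups}
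\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a countable locally finite group which is simple, is
complete (all its automorphisms are inner), and contains a copy of every
countable locally finite group. In particular this answers a question of
Hartley from 1982. Moreover, every countable locally finite group is the outer
automorphism group of $2^{\aleph_0}$ pairwise non-isomorphic countable simple
universal locally finite groups.

The groups are the unit groups of unions of finite algebras. Each inclusion in
the chain is a ring epimorphism, so that one finite piece controls the whole
union.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background and aims}\

In \cite{Sh23} Shelah discusses two kinds of distinguished members of
$\Klf_\lambda$, the class of locally finite groups of cardinality $\lambda$:
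the universal ones and the complete ones. For universality $\lambda=\aleph_0$
is the easy case, since Hall's group \cite{Ha59} is a canonical universal
member. For completeness the situation is reversed, as the constructions
recalled there all need an uncountable $\lambda$. Our subject is the missing
countable case.

\begin{problem}\label{p1}
1) Is there a complete $G\in\Klf_{\aleph_0}$?

2) Can such a group be simple? Can it contain a given countable locally finite
group?

3) Can the outer automorphism group of a simple $G\in\Klf_{\aleph_0}$ be
prescribed?
\end{problem}

Part (1) was posed by Hartley in 1982, see \cite[Problem 8.79]{Kou}; we know of
no earlier solution. The terminology is as follows.

\begin{definition}
1) A group is \emph{lf} (locally finite) when each of its finite subsets lies
in a finite subgroup.

2) A group $G\in\Klf_\lambda$ is \emph{universal} when every member of
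$\Klf_\lambda$ embeds into it.

3) A group $G$ is \emph{complete} when its centre is trivial and so is
$\Out(G)=\Aut(G)/\Inn(G)$.

4) An lf group is \emph{exlf} when it is existentially closed among lf groups,
see \cite{KW73}.
\end{definition}

Hickin \cite{Hi78} built complete exlf groups of cardinality $\aleph_1$, and
Thomas \cite{Th86} did so in all successor cardinals under GCH. In ZFC,
Dugas--G\"obel \cite{DG93} and Shelah \cite{Sh17} extend any lf group of
cardinality at most $\lambda=\lambda^{\aleph_0}$ to a complete exlf group of
cardinality $\lambda^+$. For $p$-groups see \cite{DG93}, \cite{BG03}. In
\cite{Sh19} Shelah treats many more uncountable cardinals, asks for complete
extensions of the same cardinality, and suggests prescribing the outer
automorphism group. Since exlf groups are simple, parts (2) and (3) of
\ref{p1} are the countable counterparts of these questions.

These methods cannot reach $\aleph_0$. The only countable exlf group is Hall's,
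and it has $2^{\aleph_0}$ automorphisms. The obstacle is a general one. By
Kueker \cite{Ku68}, a countable structure with fewer than $2^{\aleph_0}$
automorphisms has a finite subset on which no two automorphisms agree. So in a
solution of \ref{p1}(1) one finite subgroup has to control the whole group. On
the other hand, the usual way of making an lf group simple is to embed each
finite piece, with many repetitions, into a large alternating or linear group.
The repetitions create centralizers, and these destroy any such control.

We prove the following.

\begin{theorem}\label{main}
Let $Q$ be a finite or countable lf group. Then there are $2^{\aleph_0}$
pairwise non-isomorphic groups $G\in\Klf_{\aleph_0}$ such that:
\begin{enumerate}
\item[(a)] $G$ is simple,
\item[(b)] $G$ is universal,
\item[(c)] $\Out(G)\cong Q$.
\end{enumerate}
\end{theorem}

Taking $Q$ trivial we get:

\begin{conclusion}\label{con}
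Some countable complete simple lf group contains a copy of every countable lf
group.
\end{conclusion}

So parts (1) and (2) of \ref{p1} have a positive answer, and part (3) has one
for all countable lf groups $Q$. We do not touch the problem on universal
members in uncountable cardinals raised in \cite[Problem 0.1]{Sh23}.

The group $G$ will be the group of units of a union of finite algebras
$A_0\subseteq A_1\subseteq\cdots$ over the field with two elements. We arrange
three things.
\begin{enumerate}
\item[(i)] $A_m$ acts faithfully on every simple $A_{m+1}$-module. This makes
$G$ simple.
\item[(ii)] Each inclusion is a ring epimorphism. So an automorphism is
determined by its restriction to $A_0$.
\item[(iii)] Some simple $A_{m+1}$-module avoids finitely many prescribed
classes of $A_m$-modules. This forces each automorphism to preserve $A_m$ for
all large $m$.
\end{enumerate}
Demands (i) and (ii) are compatible because the algebras are not semisimple.

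Several ingredients are known. For simple lf groups obtained as limits of
finite linear groups see the survey \cite{Har95}. The description of ring
epimorphisms through their modules goes back to Silver \cite{Si67}, see also
\cite{GL91}. Getting a full embedding of module categories from orthogonal
modules with scalar endomorphism rings is Ringel's process of simplification
\cite{Ri76}. Our modules are the Kronecker modules of projective hypersurfaces,
compare \cite{AK07}. We prove the little we need from these theories. The only
substantial result which we quote is Golubchik's Theorem \ref{gol}, used to
pass from groups to rings.

\subsection{Definitions}\

\begin{context}
1) $k$ is the field with two elements, so signs play no role. Tensor products,
and $\Hom$, $\End$ without subscript, are over $k$.

2) Algebras are associative $k$-algebras with $1$. Subalgebras and
homomorphisms respect $1$. \emph{Module} means finite left module.

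3) $A^\times$ is the group of units of $A$. For $w\in A^\times$ let
$\inn(w)(a)=waw^{-1}$.
\end{context}

\begin{definition}\label{kron}
Let $E\ne0$ be a finite vector space.

1) $\Lambda(E)=ke_1\oplus ke_2\oplus E$ is the algebra in which $e_1,e_2$ are
orthogonal idempotents with sum $1$, and $z=e_2ze_1$ for $z\in E$. So a
$\Lambda(E)$-module is a pair of spaces $X=(X_1,X_2)$, where $X_i=e_iX$,
together with a linear map $E\to\Hom(X_1,X_2)$.

2) A \emph{Kronecker algebra} is an algebra of the form
$A=M_n(\Lambda(E))=M_n(k)\otimes\Lambda(E)$. We write $e_i$ also for
$1\otimes e_i$. We have $A=L\oplus J$, where
\[
L=M_n(k)e_1\oplus M_n(k)e_2,\qquad J=M_n(k)\otimes E .
\]
Here $J$ is the radical, and $J^2=0$.

3) The functor $X\mapsto k^n\otimes X$ is an equivalence from
$\Lambda(E)$-modules to $A$-modules, and we identify the two categories by it.
The two simple modules are $(k,0)$ and $(0,k)$.

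4) For $\sigma\in\GL(E)$ let $\bar\sigma$ be the automorphism of $A$ which is
the identity on $L$ and is $\id\otimes\sigma$ on $J$.

5) For a finite group $Q$ let $E(Q)$ be the space with basis
$B(Q)=Q\times\{1,2,3\}$. The group $Q$ acts freely on $B(Q)$ by left
multiplication, and we regard it as a subgroup of $\GL(E(Q))$.
\end{definition}

For a ring $R$ let $\EL_n(R)$ be the subgroup of $\GL_n(R)$ generated by the
elementary matrices $1+r\varepsilon_{ij}$, where $i\ne j$ and $r\in R$. The
following is proved in \cite{Go92}, see also \cite{ABM11}. It makes no
assumption on the characteristic.

\begin{theorem}[Golubchik]\label{gol}
Let $R,R'$ be associative rings with $1$, let $n,n'\ge4$, and let
$\varphi\colon\GL_n(R)\to\GL_{n'}(R')$ be a group isomorphism. Then there are
central idempotents $e\in M_n(R)$ and $e'\in M_{n'}(R')$, a ring isomorphism
$\theta_1\colon eM_n(R)\to e'M_{n'}(R')$ and a ring anti-isomorphism
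$\theta_2\colon(1-e)M_n(R)\to(1-e')M_{n'}(R')$ such that
\[
\varphi(g)=\theta_1(eg)+\theta_2\bigl((1-e)g^{-1}\bigr)
\qquad\text{for all }g\in\EL_n(R).
\]
\end{theorem}

\section{Fullness}

In general a homomorphism defined on a subalgebra can be continued in many
ways. Fullness leaves at most one way. It also turns the question whether there
is one into a question on modules, and that is where we shall be able to
diagonalize.

\begin{definition}
Let $A\subseteq B$ and $C$ be finite algebras.

1) The inclusion $A\subseteq B$ is \emph{full} when every $A$-linear map
between two $B$-modules is $B$-linear.

2) A class of $C$-modules is \emph{closed} when it is closed under
isomorphisms, finite direct sums, and kernels of homomorphisms between its
members. It is \emph{proper} when it does not contain the regular module
${}_CC$.

3) For a homomorphism $\psi\colon A\to C$, let $\cC(\psi,B)$ be the class of
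$C$-modules $X$ such that the action of $A$ on $X$ through $\psi$ extends to an
action of $B$.
\end{definition}

\begin{claim}\label{full}
Assume that $A\subseteq B$ is full and $C$ is a finite algebra.

1) $A^{\op}\subseteq B^{\op}$ is full. If $B\subseteq B'$ is full, then so is
$A\subseteq B'$.

2) Two homomorphisms $B\to C$ which agree on $A$ are equal.

3) For every homomorphism $\psi\colon A\to C$ the class $\cC(\psi,B)$ is
closed. If $\psi$ does not extend to a homomorphism $B\to C$, then this class
is proper.
\end{claim}

\begin{proof}
1) For the first statement pass to dual modules. The second is immediate.

2) The two homomorphisms give two structures of a $B$-module on $C$. The
identity map between them is $A$-linear, hence $B$-linear. Now evaluate the two
actions at $1$.

3) A $C$-linear map between members of the class is $A$-linear, hence
$B$-linear, so its kernel is a $B$-submodule. Closure under sums and
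isomorphisms is clear.

Suppose that ${}_CC$ belongs to the class. Right multiplications by elements of
$C$ are $A$-linear, hence $B$-linear. So each $b\in B$ acts as left
multiplication by $b\cdot1$, and $b\mapsto b\cdot1$ is a homomorphism extending
$\psi$.
\end{proof}

We also need the symmetries of a single Kronecker algebra.

\begin{claim}\label{type}
Let $A=M_n(\Lambda(E))$.

1) Every automorphism of $A$ has the form $\inn(w)\circ\bar\sigma$ for a unique
$\sigma\in\GL(E)$, which we call its \emph{type}. The type is a homomorphism
whose kernel is the group of inner automorphisms.

2) Every anti-automorphism $\alpha$ of $A$ satisfies $\alpha(e_1)\in e_2+J$.

3) The centre of $A$ is $k$.
\end{claim}

\begin{proof}
An automorphism or anti-automorphism $\alpha$ preserves $J$ and permutes the
two simple factors of $A/J$. So $\alpha(e_1)$ is congruent modulo $J$ to $e_1$
or to $e_2$. Recall that $J^2=0$, $e_1J=0$ and $e_2J=J=Je_1$. For an
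automorphism we have $\alpha(e_1)J=\alpha(e_1J)=0$, so $\alpha(e_1)\in e_1+J$.
For an anti-automorphism we have $\alpha(e_1)J=\alpha(Je_1)=J$, which gives
(2).

Let $\alpha$ be an automorphism. By the theorems of Wedderburn--Malcev and
Skolem--Noether, after composing it with an inner automorphism we may assume
that it is the identity on $L$. Then it is an automorphism of the
$M_n(k)$-bimodule $J=M_n(k)\otimes E$, so it is $\id\otimes\sigma$ there for
some $\sigma$.

Lastly, an element commuting with $L$ commutes with $e_1$, so lies in $L$, so
is one of $0,e_1,e_2,1$. As $e_1,e_2$ are neither invertible nor central, we
get (3), and also that $\bar\sigma$ is inner only for $\sigma=1$. This
completes (1).
\end{proof}

\section{Witnesses}

We need many faithful modules with no non-scalar endomorphisms. Their main
feature will be \ref{mod}(4): a proper closed class contains at most one member
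of the sequence. So a single late member witnesses the properness of finitely
many classes at once.

\begin{context}
$E$ has finite dimension $r\ge3$, and $\Lambda=\Lambda(E)$. Let
$P=\bigoplus_dP_d$ be the symmetric algebra of $E$. It is a polynomial ring
with $P_1=E$, and $\GL(E)$ acts on it.
\end{context}

\begin{definition}
1) A homogeneous $f\in P$ of degree at least $2$ is \emph{good} when
$f\notin(x,y)$ for some linearly independent $x,y\in E$.

2) For good $f$ let $P^f=P/(f)$, with its grading. For $d\ge-1$ let $S_d(f)$ be
the $\Lambda$-module $(P^f_d,P^f_{d+1})$, on which $E$ acts by multiplication.
\end{definition}

Note that $S_{-1}(f)=(0,k)\cong\Lambda e_2$ and
$S_0(f)=(k,E)\cong\Lambda e_1$.

\begin{claim}\label{mod}
Let $f$ be good, as shown by $x,y$.

1) The element $x$ is not a zero divisor in $P^f$. If $xa=yb$ in $P^f$, then
$a=yh$ and $b=xh$ for a unique $h\in P^f$.

2) For $d\ge0$ the module $S_d(f)$ is faithful.

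3) Let $g$ be good with $\deg g=\deg f\le d$. Then
$\Hom_\Lambda(S_d(g),S_d(f))$ consists of the scalars if $g=f$, and is zero
otherwise.

4) A proper closed class of $\Lambda$-modules contains $S_d(f)$ for at most one
$d\ge0$.
\end{claim}

\begin{proof}
1) The first statement holds since the prime $x$ does not divide $f$, and it
gives the uniqueness of $h$. Lift $a,b$ to $P$, so that $xa+yb=fw$ for some
$w$. The ideal $(x,y)$ is prime and does not contain $f$, so $w=xw_1+yw_2$ for
some $w_1,w_2$. Then $x(a+fw_1)=y(b+fw_2)$. Hence $a+fw_1=yh$ and $b+fw_2=xh$
for some $h$.

2) As $\deg f\ge2$, part (1) gives $zx^d\ne0$ in $P^f$ for every non-zero
$z\in E$. So $E$ acts faithfully and both components of $S_d(f)$ are non-zero.

3) A homomorphism $S_d(g)\to S_d(f)$ gives linear maps
$\gamma_j\colon P_j\to P^f_j$ for $j=d,d+1$, such that the following holds for
$j=d$:
\begin{enumerate}
\item[$(\ast)_j$] $\gamma_{j+1}(zp)=z\gamma_j(p)$ for all $z\in E$ and
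$p\in P_j$.
\end{enumerate}
Assume $(\ast)_j$ with $j\ge1$; we define $\gamma_{j-1}$. For $p\in P_{j-1}$ we
have $x\gamma_j(yp)=\gamma_{j+1}(xyp)=y\gamma_j(xp)$. By (1) there is a unique
$\gamma_{j-1}(p)\in P^f_{j-1}$ with $\gamma_j(xp)=x\gamma_{j-1}(p)$, and it is
linear in $p$. For any $z\in E$,
\[
x\gamma_j(zp)=z\gamma_j(xp)=xz\gamma_{j-1}(p).
\]
Cancelling $x$ we get $(\ast)_{j-1}$.

In the end $\gamma_0(1)$ is a scalar $\epsilon$. Going back up, every
$\gamma_j$ is $\epsilon$ times the quotient map. Now $\gamma_d$ vanishes on
$gx^{d-\deg g}$. So if $\epsilon\ne0$ then $f$ divides $g$, and hence $f=g$.

4) Suppose that a closed class contains $S_d(f)$ and $S_{d'}(f)$, where
$0\le d<d'$. Consider the homomorphism
\[
S_d(f)\oplus S_d(f)\to S_{d'}(f),\qquad (a,b)\mapsto x^{d'-d-1}(xa+yb).
\]
By (1) its kernel is isomorphic to $S_{d-1}(f)$, through $h\mapsto(yh,xh)$.
Repeating this, the class contains $S_0(f)$ and $S_{-1}(f)$. Their sum is
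${}_\Lambda\Lambda$, so the class is not proper.
\end{proof}

The next claim is where the outer automorphism group is coded.

\begin{claim}\label{forms}
Let $Q$ be a finite group, let $E=E(Q)$, and let $c_0\ge1$. Then there are good
$Q$-invariant $f\ne g$ of the same degree, this degree being divisible by
$c_0$, such that the stabilizer of $f$ in $\GL(E)$ is $Q$.
\end{claim}

\begin{proof}
Call $z\in E$ \emph{odd} when it is the sum of an odd number of distinct
members of $B(Q)$. Choose positive multiples $n(z)$ of $c_0$, for odd $z$, such
that $n(z)=n(z')$ iff $z,z'$ lie in the same $Q$-orbit. Let
\[
f=\prod_{z\text{ odd}}z^{n(z)},\qquad g=z_0^{\deg f},
\]
where $z_0$ is the sum of the members of $B(Q)$. Both are $Q$-invariant, and
they are distinct. Since $\dim E\ge3$, some plane in $E$ has no odd vector, and
some plane avoids $z_0$. A plane generates a prime ideal, so $f$ and $g$ are
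good.

Suppose that $\sigma\in\GL(E)$ fixes $f$. By unique factorization $\sigma$ maps
each $Q$-orbit of odd vectors onto itself. In particular it preserves the sets
$B_i=Q\times\{i\}$. Let $b_i\in B_i$ for $i=1,2,3$. There is $q\in Q$ with
$\sigma(b_1+b_2+b_3)=q(b_1+b_2+b_3)$, and so $\sigma b_i=qb_i$ for each $i$.
The action is free, so $q$ is determined by any one of the three $b_i$.
Changing them one at a time, we see that $q$ does not depend on the triple.
Hence $\sigma=q$.
\end{proof}

We can now carry out one step of the construction.

\begin{claim}\label{step}
We have $(A)\Rightarrow(B)$, where:
\begin{enumerate}
\item[(A)]
\begin{enumerate}
\item[(a)] $Q\subseteq Q'$ are finite groups, $E=E(Q)$ and $E'=E(Q')$,
\item[(b)] $A=M_n(\Lambda(E))$ and $j\ge1$,
\item[(c)] finitely many proper closed classes of $A$-modules are given.
\end{enumerate}
\item[(B)] There are integers $0<u<v$ and an embedding
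$\eta\colon\Lambda(E)\to M_{u+v}(\Lambda(E'))$ with the following properties.
Regard $A$ as a subalgebra of $A'=M_{n(u+v)}(\Lambda(E'))$ through
$\id_{M_n(k)}\otimes\eta$. Then:
\begin{enumerate}
\item[(a)] $A\subseteq A'$ is full,
\item[(b)] $j$ divides $u+v$,
\item[(c)] on each simple $A'$-module $A$ acts faithfully, and its idempotents
$e_1,e_2$ have ranks $nu$ and $nv$,
\item[(d)] some simple $A'$-module, restricted to $A$, lies in none of the
given classes,
\item[(e)] an automorphism of $A$ of type $q\in Q$ extends to an automorphism
of $A'$ of type $q$,
\item[(f)] if an automorphism of $A$ extends to an automorphism of $A'$, then
its type lies in $Q$,
\item[(g)] no anti-automorphism of $A$ extends to an anti-automorphism of $A'$.
\end{enumerate}
Moreover, infinitely many values of $v/u$ are possible.
\end{enumerate}
\end{claim}

\begin{proof}
Let $r=\dim E$. Take $f,g$ from \ref{forms} with $c_0=j\,(r-1)!$, and let $c$
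be their degree. For $d\ge c$ both $P^f_d$ and $P^g_d$ have dimension
\[
h(d)=\binom{d+r-1}{r-1}-\binom{d-c+r-1}{r-1}.
\]
This is a polynomial in $d$ of degree $r-2\ge1$ with positive leading
coefficient. The integer $(r-1)!\,h(d)$ is divisible by $c$, so $h(d)$ is
divisible by $j$. Put $u=h(d)$ and $v=h(d+1)$.

\begin{enumerate}
\item[$(\ast)_1$] For all large enough $d$ we have $u<v$ and
$3uv-u^2-v^2\ge3[Q':Q]$, and $S_d(f)$ lies in none of the given classes.
\end{enumerate}
[Why? The inequalities hold because $h$ is eventually increasing and unbounded,
and $v/u$ tends to $1$. For the last statement use \ref{mod}(4).]

Fix such a $d\ge c$. Clause (b) holds. The final statement of the claim will
follow since $v/u$ is bigger than $1$ and tends to $1$.

Let $S=S_d(f)$ and $T=S_d(g)$. Identify the underlying graded space of each
with $W=k^u\oplus k^v$, and let $\pi_1,\pi_2\in\End(W)$ be the two projections.
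A vector $z\in E$ acts on these modules by maps
$S(z),T(z)\in\pi_2\End(W)\pi_1$. Since $f$ and $g$ are invariant, each $q\in Q$
acts on $S$ and $T$. It does so by maps $\rho_q,\tau_q$ which commute with
$\pi_1$ and satisfy
\[
S(qz)=\rho_qS(z)\rho_q^{-1},\qquad T(qz)=\tau_qT(z)\tau_q^{-1}.
\]

Let $Z=\Hom(E,\pi_2\End(W)\pi_1)$. It is a $kQ$-module under
$(q\xi)(z)=\tau_q\,\xi(q^{-1}z)\,\rho_q^{-1}$. For $\zeta\in\End(W)$ commuting
with $\pi_1$ define $\partial\zeta\in Z$ by
\[
(\partial\zeta)(z)=\zeta S(z)+T(z)\zeta .
\]
The kernel of $\partial$ is $\Hom_{\Lambda(E)}(S,T)$, which is zero by
\ref{mod}(3). The image $D$ of $\partial$ has dimension $u^2+v^2$.

\begin{enumerate}
\item[$(\ast)_2$] There are $\xi_b\in Z$, for $b\in B(Q')$, which are linearly
independent modulo $D$ and satisfy $q\xi_b=\xi_{qb}$ for all $q\in Q$.
\end{enumerate}
[Why? As $E$ is a free $kQ$-module of rank $3$, the module $Z$ is a direct sum
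of $3uv$ copies of $kQ$. As long as the sum meets $D$ non-trivially, choose a
non-zero element of the intersection, and omit a summand in which it has a
non-zero component. Each time the dimension of the intersection drops. So we
are left with at least $3uv-u^2-v^2$ summands whose sum meets $D$ trivially.
The free $Q$-set $B(Q')$ has $3[Q':Q]$ orbits, so by $(\ast)_1$ we can assign a
separate summand to each orbit.]

Write $e_1',e_2'$ for the idempotents of $\Lambda(E')$. Define a linear map
$\eta\colon\Lambda(E)\to\End(W)\otimes\Lambda(E')$ by $\eta(e_i)=\pi_i\otimes1$
and
\[
\eta(z)=S(z)\otimes e_1'+T(z)\otimes e_2'+\sum_{b\in B(Q')}\xi_b(z)\otimes b
\qquad(z\in E).
\]
As $\eta(z)=\eta(e_2)\eta(z)\eta(e_1)$, this is a homomorphism of algebras. The
two simple $A'$-modules restrict to $k^n\otimes S$ and $k^n\otimes T$. By
\ref{mod}(2) these are faithful, so $\eta$ is an embedding. We have obtained
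clauses (c) and (d).

\smallskip
\noindent\emph{Clause (a).} A map commuting with $M_n(k)$ has the form
$\id\otimes\Theta$, so we may assume $n=1$. Let $X,Y$ be $\Lambda(E')$-modules
and let $\Theta\colon W\otimes X\to W\otimes Y$ be $\Lambda(E)$-linear.

The $\Lambda(E)$-submodule $W\otimes X_2$ of $W\otimes X$ is a sum of copies of
$T$, and the quotient $W\otimes X_1$ is a sum of copies of $S$. The same holds
for $Y$. By \ref{mod}(3) there is no non-zero homomorphism $T\to S$, and $S,T$
have only scalar endomorphisms. Hence
\[
\Theta=1\otimes\theta_1+1\otimes\theta_2+\zeta ,
\]
where $\theta_i\colon X_i\to Y_i$ are linear and
$\zeta\colon W\otimes X_1\to W\otimes Y_2$ commutes with $\pi_1\otimes1$.

Now take the part of the equation $\Theta\eta(z)=\eta(z)\Theta$ which goes from
$W\otimes X_1$ to $W\otimes Y_2$. It says that, in $Z\otimes\Hom(X_1,Y_2)$,
\[
(\partial\otimes1)\zeta=\sum_b\xi_b\otimes(\theta_2b+b\theta_1).
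\]
The left side lies in $D\otimes\Hom(X_1,Y_2)$. By $(\ast)_2$ we get
$\theta_2b=b\theta_1$ for every $b$, and both sides vanish. As $\partial$ is
injective, $\zeta=0$. So $\Theta=1\otimes\theta$ for a $\Lambda(E')$-linear map
$\theta$, as required.

\smallskip
\noindent\emph{Clause (e).} Let $q\in Q$ and put
$w_q=\rho_q\otimes e_1'+\tau_q\otimes e_2'$. By $(\ast)_2$ we have
$\xi_{qb}(qz)=\tau_q\xi_b(z)\rho_q^{-1}$. Recalling that $b=e_2'be_1'$, we get
\[
\eta(qz)=w_q\Bigl(S(z)\otimes e_1'+T(z)\otimes e_2'
+\sum_b\xi_b(z)\otimes qb\Bigr)w_q^{-1}.
\]
Also $w_q$ commutes with $\eta(e_1)$ and $\eta(e_2)$. So the automorphism
$\inn(1\otimes w_q)\circ\bar q$ of $A'$ extends the automorphism $\bar q$ of
$A$. Inner automorphisms of $A$ extend to inner automorphisms of $A'$, and (e)
follows.

\smallskip
\noindent\emph{Clause (f).} By \ref{type}(1), twisting a simple $A'$-module by
an automorphism of $A'$ does not change its isomorphism class. So if an
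automorphism of $A$ of type $\sigma$ extends to $A'$, then $S$ is isomorphic to
its twist by $\bar\sigma$. This twist is isomorphic to $S_d(\sigma^{-1}f)$,
through the map induced by $\sigma$. By \ref{mod}(3) we get $\sigma^{-1}f=f$,
so $\sigma\in Q$.

\smallskip
\noindent\emph{Clause (g).} Suppose that $\alpha$ is an anti-automorphism of
$A'$ with $\alpha(A)=A$, and let $X$ be a simple $A'$-module. Let each
$a\in A'$ act on the dual space $X^*$ by the transpose of $\alpha(a)$. This
makes $X^*$ a simple $A'$-module. So by (c) the idempotent $\alpha(e_1)$ has
rank $nu$ on $X$.

The rank of an idempotent of $A$ on an $A$-module is the sum of its ranks on
the composition factors, so it depends only on its class modulo the radical of
$A$. By \ref{type}(2) and (c), the rank of $\alpha(e_1)$ on $X$ is therefore
$nv$. This contradicts $u<v$.
\end{proof}

\section{Rigidity}

Why should an automorphism of the union respect the chain? Its restriction to
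$A_0$ is a finite object, which shows up at some stage. Every later step is
chosen so that it does not help this restriction to extend.

\begin{context}
$Q$ is a finite or countable lf group. We fix finite subgroups
$Q_0\subseteq Q_1\subseteq\cdots$ with union $Q$, and put $E_m=E(Q_m)$.
\end{context}

\begin{definition}\label{chain}
A \emph{$Q$-chain} is a sequence $A_0\subseteq A_1\subseteq\cdots$ of Kronecker
algebras $A_m=M_{n_m}(\Lambda(E_m))$ such that:
\begin{enumerate}
\item[(a)] $n_0=4$,
\item[(b)] each inclusion $A_l\subseteq A_{l+1}$ is as in \ref{step}(B), for
the groups $Q_l\subseteq Q_{l+1}$, for $j=l+1$, and for the following classes
of $A_l$-modules:
\begin{enumerate}
\item[$(\alpha)$] $\cC(\psi,A_m)$, where $m\le l$ and $\psi\colon A_0\to A_l$
is a homomorphism which does not extend to a homomorphism $A_m\to A_l$,
\item[$(\beta)$] $\cC(\psi,A_m^{\op})$, where $m\le l$ and
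$\psi\colon A_0^{\op}\to A_l$ is a homomorphism which does not extend to a
homomorphism $A_m^{\op}\to A_l$.
\end{enumerate}
\end{enumerate}
\end{definition}

At each step there are only finitely many such classes, and by \ref{full} they
are closed and proper. So by \ref{step} every finite initial segment can be
continued, and $Q$-chains exist.

\begin{theorem}\label{ring}
Let $A$ be the union of a $Q$-chain.

1) If an automorphism or anti-automorphism $\varphi$ of $A$ maps $A_0$ into
$A_m$, then $\varphi(A_m)=A_m$.

2) $A$ has no anti-automorphism.

3) $\Aut(A)/\Inn(A)\cong Q$.
\end{theorem}

\begin{proof}
1) First let $\varphi$ be an automorphism. Since $A_m$ is finite, it is enough
to show $\varphi(A_m)\subseteq A_m$. If this fails, there is $l\ge m$ such that
$\varphi(A_m)$ is contained in $A_{l+1}$ but not in $A_l$. Let
$\psi\colon A_0\to A_l$ be the restriction of $\varphi$.

The map $\psi$ does not extend to a homomorphism $A_m\to A_l$. Indeed, by
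\ref{full}(2) such an extension, regarded as a map into $A_{l+1}$, would be the
restriction of $\varphi$. So $\cC(\psi,A_m)$ is one of the classes listed in
\ref{chain}(b)$(\alpha)$.

On the other hand, $A_m$ acts through $\varphi$ on every $A_{l+1}$-module, and
this action extends the action of $A_0$ through $\psi$. So every
$A_{l+1}$-module, restricted to $A_l$, belongs to $\cC(\psi,A_m)$. This
contradicts \ref{step}(B)(d).

For an anti-automorphism the proof is the same, using
$A_0^{\op}\subseteq A_m^{\op}$ and \ref{chain}(b)$(\beta)$.

2) By (1), an anti-automorphism would preserve both $A_m$ and $A_{m+1}$ for
large $m$. This contradicts \ref{step}(B)(g).

3) Let $\varphi\in\Aut(A)$. By (1), for all large $m$ it restricts to an
automorphism $\varphi_m$ of $A_m$. By \ref{step}(B)(f) the type of $\varphi_m$
lies in $Q_m$. By \ref{step}(B)(e), $\varphi_m$ has an extension to $A_{m+1}$
of the same type, and by \ref{full}(2) this extension is $\varphi_{m+1}$. So
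the type of $\varphi_m$ is eventually a fixed element $t(\varphi)\in Q$. The
map $t\colon\Aut(A)\to Q$ is a homomorphism.

It is onto. Given $q\in Q_m$, extend the automorphism $\bar q$ of $A_m$ step by
step, using \ref{step}(B)(e).

Inner automorphisms lie in the kernel of $t$. Conversely, if $t(\varphi)=1$
then for some $m$ and $w\in A_m^\times$ the maps $\varphi$ and $\inn(w)$ agree
on $A_m$. By \ref{full}(2) they agree on every later $A_l$, so they are equal.
\end{proof}

\begin{claim}\label{many}
The unions of $Q$-chains fall into $2^{\aleph_0}$ isomorphism classes.
\end{claim}

\begin{proof}
For each finite initial segment of a $Q$-chain, fix two continuations by one
step which have different values of $v/u$. This gives a $Q$-chain
$\langle A^\nu_m:m<\omega\rangle$, with union $A^\nu$, for each
$\nu\in{}^\omega2$. All of them start with the same $A_0$.

Given a countable algebra $A$, there are only countably many homomorphisms
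$A_0\to A$. So it is enough to show that for $\nu\ne\nu'$ no two isomorphisms
$\theta\colon A^\nu\to A$ and $\theta'\colon A^{\nu'}\to A$ agree on $A_0$.
Then each isomorphism class occurs only countably often.

Suppose that they do agree. Let $A_m$ be the last common member of the two
chains. The images of $A^\nu_{m+1}$ and $A^{\nu'}_{m+1}$ lie in a finite
subalgebra $C$ of $A$. By \ref{full}(2), $\theta$ and $\theta'$ agree on $A_m$.
Thus $C$ is a non-zero module over both $A^\nu_{m+1}$ and $A^{\nu'}_{m+1}$,
with the same restriction to $A_m$. Let $e_1,e_2$ be the idempotents of $A_m$.
Applying \ref{step}(B)(c) to composition factors, we see that
$\dim e_2C/\dim e_1C$ equals the ratio $v/u$ of each of the two continuations.
This is a contradiction.
\end{proof}

\section{Complete in $\aleph_0$}

It remains to pass from algebras to groups.

\begin{context}
$A$ is the union of a $Q$-chain, $G=A^\times$ and $G_m=A_m^\times$. So
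$G=\bigcup_mG_m$ belongs to $\Klf_{\aleph_0}$.

Let $J_m$ be the radical of $A_m$. Then
\[
G_m=(1+J_m)\rtimes\bigl(\GL_{n_m}(k)\times\GL_{n_m}(k)\bigr).
\]
The group $1+J_m$ is isomorphic to the additive group $M_{n_m}(k)\otimes E_m$,
on which $(a_1,a_2)$ acts by $y\otimes z\mapsto a_2ya_1^{-1}\otimes z$. As
$n_m\ge4$ and $|k|=2$, the group $\GL_{n_m}(k)$ is non-abelian simple and is
generated by elementary matrices.
\end{context}

\begin{claim}\label{simple}
$G$ is simple.
\end{claim}

\begin{proof}
Let $1\ne g\in G_m$, and let $K$ be the normal closure of $g$ in $G_{m+1}$. It
is enough to show $K=G_{m+1}$, since $m$ can be taken arbitrarily large.

By \ref{step}(B)(c), $g$ acts non-trivially on both simple $A_{m+1}$-modules.
So its image in $\GL_{n_{m+1}}(k)\times\GL_{n_{m+1}}(k)$ has two non-trivial
components, and $K$ maps onto this product. As $1+J_{m+1}$ is abelian,
\[
K\supseteq[K,1+J_{m+1}]=[G_{m+1},1+J_{m+1}]=1+J_{m+1}.
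\]
The last equality holds because $J_{m+1}$ is a sum of natural modules for the
second factor. Hence $K=G_{m+1}$.
\end{proof}

\begin{claim}\label{univ}
$G$ is universal.
\end{claim}

\begin{proof}
The inclusion $A_m\subseteq A_{m+1}$ sends a matrix $a\in M_{n_m}(k)$ to
$a\otimes1$. So, using permutation matrices, $G$ contains a union
$\bigcup_m\Sym(\Omega_m)$. Here $|\Omega_m|=n_m$, the set $\Omega_{m+1}$ is the
product of $\Omega_m$ with a finite set, and $\Sym(\Omega_m)$ acts on it
through the first coordinate. By \ref{step}(B)(b), $m!$ divides $n_m$.

Let $H$ be a countable lf group, the union of finite subgroups
$1=H_0\subseteq H_1\subseteq\cdots$. We choose $m_0<m_1<\cdots$ and compatible
embeddings $H_i\to\Sym(\Omega_{m_i})$ such that $H_i$ acts freely on
$\Omega_{m_i}$.

Given the $i$-th embedding, choose $m_{i+1}>m_i$ such that $|H_{i+1}|$ divides
$n_{m_{i+1}}$. The group $H_i$ acts freely on $\Omega_{m_{i+1}}$. Any two free
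$H_i$-sets of the same finite size are isomorphic, so this action extends to a
free action of $H_{i+1}$. The union of these embeddings embeds $H$ into $G$.
\end{proof}

\begin{claim}\label{toring}
1) Let $A'$ also be the union of a $Q$-chain, and let $G'$ be its group of
units. Every isomorphism $\varphi\colon G\to G'$ either is the restriction of a
ring isomorphism $A\to A'$, or has the form $g\mapsto\theta(g^{-1})$ for a ring
anti-isomorphism $\theta\colon A\to A'$.

2) $G$ generates $A$ as a ring.
\end{claim}

\begin{proof}
By \ref{chain}(a) and the form of the inclusions, $A=M_4(R)$ where
$R=\bigcup_mM_{n_m/4}(\Lambda(E_m))$. Similarly $A'=M_4(R')$. The elementary
matrices generate $M_4(R)$ as a ring, which gives (2).

\begin{enumerate}
\item[$(\ast)$] $G=\EL_4(R)$.
\end{enumerate}
[Why? Fix $m$ and consider an elementary matrix $1+\lambda\varepsilon_{ij}$ of
$\GL_{n_m}(\Lambda(E_m))$. If $i,j$ lie in different ones of the four blocks,
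then it belongs to $\EL_4(R)$. Otherwise it is a commutator of two matrices of
that kind. Those with $\lambda\in\{e_1,e_2\}$ generate
$\GL_{n_m}(k)\times\GL_{n_m}(k)$. Conjugating those with $\lambda=z\in E_m$ by
this group, we get $1+y\otimes z$ for every matrix $y$ of rank one. These
generate $1+J_m$. So $G_m\subseteq\EL_4(R)$.]

By \ref{type}(3) the centre of $A$ is $k$. So in Theorem \ref{gol} the
idempotent $e$ is $1$ or $0$, and by $(\ast)$ the formula there holds on all of
$G$. The two cases are the two alternatives in (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be the union of a $Q$-chain and let $G=A^\times$. Clauses (a) and (b)
are \ref{simple} and \ref{univ}.

Consider the restriction map $\Aut(A)\to\Aut(G)$. It is injective by
\ref{toring}(2). It is onto by \ref{toring}(1) and \ref{ring}(2). It maps
$\Inn(A)$ onto $\Inn(G)$. So clause (c) follows from \ref{ring}(3).

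By \ref{toring}(1), one isomorphism class of groups comes from at most two
isomorphism classes of algebras. So \ref{many} gives $2^{\aleph_0}$ pairwise
non-isomorphic groups.
\end{proof}

A non-abelian simple group has trivial centre, so Conclusion \ref{con} follows
as well.

\begin{remark}
1) For the groups above, $\Aut(G)$ is itself a countable lf group. Each
automorphism is determined by its restriction to $G_0$, and preserves all but
finitely many of the $G_m$.

2) Being a $Q$-chain is a conjunction of statements on finite objects. So the
groups of \ref{con} stay complete in every forcing extension. No exlf group has
this property, since collapsing its cardinality to $\aleph_0$ turns it into
Hall's group.
\end{remark}

\begin{discussion}
Two questions remain open here. Our automorphisms preserve finite subalgebras,
which is why $Q$ has to be lf. Is every countable group the outer automorphism
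group of a countable simple lf group? Also, a union of full extensions of one
finite algebra is countable in our construction. Is there, in every uncountable
cardinality, a simple lf group which stays complete in all forcing extensions?
\end{discussion}

\end{document}
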